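\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathbb{B}^n}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Extremals for the high order HSM inequalities]{Extremals for the high order Hardy-Sobolev-Maz'ya inequalities: a short proof and the exact range of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Lu and Tao states that the critical Hardy-Sobolev-Maz'ya inequality of order $k$ on $\R^n_+$ has a positive extremal when $n\ge 2k+2$, and that the extremal is radially decreasing when viewed on the hyperbolic space. We give a short proof for $n\ge 4k$, based on the heat semigroup and the Brezis-Lieb lemma. We also prove that the statement is false in the remaining dimensions $2k+2\le n<4k$: there the sharp constant equals the Sobolev constant and is not attained. Thus extremals exist if and only if $n\ge 4k$.
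\end{abstract}

\maketitle

\section{Introduction}

The Hardy-Sobolev-Maz'ya (HSM) inequality says that a Sobolev inequality survives on the half space after the optimal Hardy term has been subtracted. Let $k\ge1$ and $n>2k$ be integers, and put
$$p=\frac{2n}{n-2k},\qquad \alpha=\prod_{j=1}^k\Big(j-\frac12\Big)^2 .$$
In its critical form the inequality is
\begin{equation}\label{HSM}
\int_{\R^n_+}|\nabla^ku|^2dx-\alpha\int_{\R^n_+}\frac{u^2}{x_1^{2k}}\,dx\ge C\Big(\int_{\R^n_+}|u|^pdx\Big)^{2/p},\qquad u\in C_c^\infty(\R^n_+).
\end{equation}
Throughout, $C>0$ is the sharp constant in \eqref{HSM}. The substitution $u=x_1^{k-n/2}f$ turns \eqref{HSM} into the case $q=p$ of the Poincar\'e-Sobolev inequality for the GJMS operator $P_k$ on the hyperbolic space $\B$:
\begin{equation}\label{PS}
\|f\|_H^2:=\int_{\B}fP_kf\,dV-\alpha\int_{\B}f^2dV\ge C_q\|f\|_q^2,\qquad 2<q\le p .
\end{equation}
Here $f\in C_c^\infty(\B)$ is real valued, $C_q>0$ and $C_p=C$. These inequalities are due to Maz'ya \cite{Maz} for $k=1$ and to Lu and Yang \cite{LY19} for $k\ge2$. Let $H$ be the completion of $C_c^\infty(\B)$ under $\|\cdot\|_H$. An \emph{extremal} is a nonzero $f\in H$ with $\|f\|_H^2=C\|f\|_p^2$.

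Whether extremals exist depends on how $C$ compares with the sharp constant $S$ of the $k$-th order Sobolev inequality on $\R^n$. By conformal covariance, that inequality gives
\begin{equation}\label{Sob}
\|f\|_H^2+\alpha\|f\|_2^2\ge S\|f\|_p^2 .
\end{equation}
For $k=1$, Tertikas and Tintarev \cite{TT} found extremals when $n\ge4$, and Benguria, Frank and Loss \cite{BFL} showed that $C=S$, without extremals, when $n=3$. For $k\ge2$, Lu and Yang \cite{LY22} proved that $C=S$ if $n=2k+1$ and that $C<S$ if $n\ge4k$. They also asserted that $C<S$ for $2k+2\le n<4k$. Relying on this, Lu and Tao \cite[Theorem 1.1]{LT} stated that a positive extremal exists for all $n\ge2k+2$, and that it is radially decreasing about a point.

We prove the theorem of Lu and Tao for $n\ge4k$.

\begin{theorem}\label{main}
Let $n\ge4k$. Then $C<S$, and \eqref{PS} with $q=p$ has a positive extremal in $H$. Up to sign, every extremal is a positive, strictly decreasing function of the geodesic distance from some point of $\B$.
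\end{theorem}

We do not prove it for $2k+2\le n<4k$, because there it is false. The first counterexamples are $k=2$, $n=6,7$.

\begin{theorem}\label{low}
Let $2k<n<4k$. Then $C=S$, and $\|f\|_H^2>S\|f\|_p^2$ for every nonzero $f\in H$. In particular, there is no extremal.
\end{theorem}

The error lies in the inequality $C<S$ that \cite{LT} quotes from \cite{LY22}; see Remark \ref{checks}. The argument of \cite{LT} itself derives existence from $C<S$. That implication is true, and Proposition \ref{exist} proves it with no further restriction on $n$.

The proof in \cite{LT} symmetrizes a minimizing sequence through a dual inequality, and then develops hyperbolic versions of both concentration-compactness principles of Lions. Independently, Chen and Chen \cite{CC} deduced attainment from $C<S$, also for fractional orders. They split a minimizing sequence into bounded and high frequencies, recentre it, and apply the Brezis-Lieb lemma; see also \cite{HLT}. Theirs is the closest earlier argument, and our existence proof has the same outline. The simplification comes from splitting with the heat semigroup, as is done for refined Sobolev inequalities in \cite{Led} (see also \cite{Fra}). One elementary inequality between multipliers then gives both a nonzero weak limit and almost everywhere convergence. This step needs no Fourier analysis, cut-off functions or compact embedding theorem.

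The heat semigroup also gives the symmetry. A geometric series shows that the Green function of $P_k-\alpha$ is a positive superposition of heat kernels, so it is positive and decreasing. This replaces the factorization over complex roots and the explicit resolvent formulas of \cite{LLY,LT}. We finish with the two-point rearrangement of Baernstein and Taylor \cite{BT}, used as in \cite{MVS}, in place of the Riesz rearrangement inequality. Theorem \ref{low} comes from comparing the same Green function with the Riesz kernel. This is the strategy used for $n=2k+1$ in \cite{BFL,LY22}; the new point is a comparison valid for all $n<4k$.

Returning to the half space, and writing down the Euler-Lagrange equation, we obtain the following.

\begin{corollary}
Equality in \eqref{HSM} is attained by a nonzero function in the completion of $C_c^\infty(\R^n_+)$ under the left-hand side if and only if $n\ge4k$. In that case $P_kf-\alpha f=f^{p-1}$ has a positive, radially decreasing weak solution in $H$.
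\end{corollary}

\section{Preliminaries on the hyperbolic space}

\subsection{The Poincar\'e ball model}
We realize $\B$ as the unit ball with metric $\Omega^2|dx|^2$, where $\Omega=2/(1-|x|^2)$. The volume element is $dV=\Omega^ndx$, and the distance $\rho$ satisfies
\begin{equation}\label{dist}
2\sinh\frac{\rho(x,y)}2=\sqrt{\Omega(x)\Omega(y)}\,|x-y|,\qquad \tanh\frac{\rho(x,0)}2=|x| .
\end{equation}
The norms $\|\cdot\|_q$ and the pairing $\langle\cdot,\cdot\rangle$ refer to $dV$. We write $p'=2n/(n+2k)$, $\omega=|\mathbb S^{n-1}|$ and $F*h(x)=\int F(\rho(x,y))h(y)\,dV_y$.

\subsection{The GJMS operators}
The operator $L=-\Delta_{\mathbb H}-(n-1)^2/4$ is self-adjoint and nonnegative on $L^2(\B)$, and
$$P_k=P(L),\qquad P(\lambda)=\prod_{j=1}^k\Big(\lambda+\big(j-\tfrac12\big)^2\Big),\qquad P(0)=\alpha .$$
If $u=\Omega^{n/2-k}f$, then $(-\Delta)^ku=\Omega^{n/2+k}P_kf$ (see \cite{LY19}). Hence, for $f\in C_c^\infty(\B)$,
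\begin{equation}\label{conf}
\langle P_kf,f\rangle=\int|\nabla^ku|^2dx,\quad \|f\|_p^p=\int|u|^pdx,\quad \|f\|_2^2=\int u^2\Omega^{2k}dx .
\end{equation}
Since $\B$ is complete, $C_c^\infty(\B)$ is dense in the domain of $P_k$ \cite{Che}. So this domain lies in $H$, and \eqref{PS} and \eqref{Sob} hold on it. The map $H\to L^p$ given by \eqref{PS} is injective, because $(f,\phi)_H=\langle f,(P_k-\alpha)\phi\rangle$ for $\phi\in C_c^\infty(\B)$. We therefore regard $H$ as a subspace of $L^p$.

\subsection{The heat kernel}
For $t>0$ we have $e^{-tL}f=g_t*f$. The function $g_t$ is continuous, positive and strictly decreasing on $[0,\infty)$, and $g_t(\rho(\cdot,0))\in L^1\cap L^\infty$. See \cite{GN}; the monotonicity follows from the identity $\partial_\rho g_t^{(n)}=-2\pi\sinh\rho\;g_t^{(n+2)}$ between the kernels in dimensions $n$ and $n+2$.

\subsection{Two classical formulas}
These are used only for Theorem \ref{low}. The first is the spherical inversion formula for the heat kernel \cite{Hel,CH}. With $b=(n-1)/2$,
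\begin{equation}\label{inv}
g_t(\rho(x,0))=\int_0^\infty e^{-ts^2}\varphi_s(x)\,d\mu(s),
\end{equation}
where
$$\varphi_s(x)=\frac1\omega\int_{\mathbb S^{n-1}}\Big(\frac{1-|x|^2}{|x-\xi|^2}\Big)^{b+is}d\xi,\qquad
d\mu(s)=\frac{2^{2-n}}{\omega\,\Gamma(n/2)^2}\Big|\frac{\Gamma(b+is)}{\Gamma(is)}\Big|^2ds .$$
The constant in $d\mu$ equals $\omega/(2\pi)^n$, as required by $g_t(0)\sim(4\pi t)^{-n/2}$ for $t\to0$.

The second is Boggio's formula \cite[Lemma 2.27]{GGS}. The Green function of $(-\Delta)^k$ on the Euclidean unit ball, for solutions in $W_0^{k,2}$, is
\begin{equation}\label{Bog}
\kappa\,|x-y|^{2k-n}\int_1^{\coth(\rho(x,y)/2)}(z^2-1)^{k-1}z^{1-n}dz,\qquad \kappa=\frac1{4^{k-1}\omega\,\Gamma(k)^2}.
\end{equation}
The upper limit is usually written as $\big||x|y-x/|x|\big|/|x-y|$. Replacing it by $\infty$ gives the Riesz kernel $c_0|x-y|^{2k-n}$ of $(-\Delta)^{-k}$ on $\R^n$, where $c_0=\Gamma(\frac n2-k)/(4^k\pi^{n/2}\Gamma(k))$.

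\section{The proof of Theorem \ref{main}}

The theorem is the union of three propositions. Proposition \ref{strict} gives $C<S$, Proposition \ref{exist} produces an extremal, and Proposition \ref{sym} describes all extremals.

\subsection{Comparison with the Sobolev constant}
The following is known \cite{LY22}. We include the proof, which is the test function argument of Brezis and Nirenberg \cite{BN}.

\begin{proposition}\label{strict}
We have $C\le S$ for all $n>2k$, and $C<S$ for $n\ge4k$.
\end{proposition}

\begin{proof}
The functions $U_\epsilon=(\epsilon^2+|x|^2)^{k-n/2}$ give equality in the Sobolev inequality on $\R^n$ \cite{Lieb}. Fix $\eta\in C_c^\infty(\B)$ with $\eta=1$ for $|x|\le\frac12$, and let $f_\epsilon=\Omega^{k-n/2}\eta U_\epsilon$. The derivatives of $U_\epsilon$ of order $j\ge0$ are $O(|x|^{2k-n-j})$, uniformly in $\epsilon$. So multiplication by $\eta$ changes $\int|\nabla^kU_\epsilon|^2dx$ and $\int U_\epsilon^p\,dx$ by $O(1)$. As $2/p<1$, it also changes $(\int U_\epsilon^p\,dx)^{2/p}$ by $O(1)$. By \eqref{conf},
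$$\|f_\epsilon\|_H^2-S\|f_\epsilon\|_p^2\le O(1)-\alpha\int_{|x|<1/2}U_\epsilon^2\,dx .$$
Let $\epsilon\to0$. Since $\|f_\epsilon\|_p\to\infty$, we get $C\le S$. The last integral increases to $\int_{|x|<1/2}|x|^{4k-2n}dx$, which is infinite if $n\ge4k$. In that case $C<S$.
\end{proof}

\subsection{Existence of an extremal}

\begin{proposition}\label{exist}
If $C<S$, then an extremal exists.
\end{proposition}

All the compactness comes from the next lemma.

\begin{lemma}\label{split}
For $t>0$ and $f\in C_c^\infty(\B)$,
$$\alpha\|f-e^{-tL}f\|_2^2\le t\|f\|_H^2,\qquad S\|f-e^{-tL}f\|_p^2\le(1+t)\|f\|_H^2 .$$
\end{lemma}

\begin{proof}
For $\lambda\ge0$ we have $P(\lambda)\ge\alpha(1+4\lambda)$, and so
$$\alpha(1-e^{-t\lambda})^2\le\alpha t\lambda\le t\,(P(\lambda)-\alpha).$$
The spectral theorem gives the first inequality. It also gives $\|f-e^{-tL}f\|_H\le\|f\|_H$, so the second inequality follows from the first and \eqref{Sob}.
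\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Take $f_m\in C_c^\infty(\B)$ with $\|f_m\|_p=1$ and $\|f_m\|_H^2\to C$. Fix $t>0$ with $(1+t)C<S$. By Lemma \ref{split},
$$\liminf_{m\to\infty}\|e^{-tL}f_m\|_p\ge1-\sqrt{(1+t)C/S}>0 .$$
Fix $q\in(2,p)$. Since $\|e^{-tL}f_m\|_H\le\|f_m\|_H$, the norms $\|e^{-tL}f_m\|_q$ are bounded, by \eqref{PS}. The inequality $\|\psi\|_p^p\le\|\psi\|_\infty^{p-q}\|\psi\|_q^q$ then gives $\delta>0$ and points $x_m$ with $|e^{-tL}f_m(x_m)|\ge\delta$ for large $m$. Composing $f_m$ with an isometry, we may assume that $x_m=0$.

Pass to a subsequence with $f_m\rightharpoonup f$ in $H$, hence in $L^p$. The heat kernel lies in $L^{p'}$, so $e^{-\tau L}f_m\to g_\tau*f$ pointwise and boundedly for each $\tau>0$. In particular $|g_t*f(0)|\ge\delta$, so $f\ne0$. Moreover, for a compact set $X$, bounded convergence and Lemma \ref{split} give
$$\limsup_{l,m\to\infty}\|f_l-f_m\|_{L^2(X)}\le2\sqrt{\tau C/\alpha}\qquad\text{for every }\tau>0 .$$
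Thus $f_m\to f$ in $L^2_{loc}$, and almost everywhere along a further subsequence.

Let $\theta=\|f\|_p^p\in(0,1]$. The Brezis-Lieb lemma \cite{BL} gives $\|f_m-f\|_p^p\to1-\theta$. Therefore
$$C=\|f\|_H^2+\lim_{m\to\infty}\|f_m-f\|_H^2\ge C\big(\theta^{2/p}+(1-\theta)^{2/p}\big).$$
Since $2/p<1$, this forces $\theta=1$. As $\|f\|_H^2\le C$, the function $f$ is an extremal.
\end{proof}

\subsection{Positivity and symmetry of the extremals}

\begin{proposition}\label{sym}
If $f$ is an extremal, then there is $a\in\B$ such that $f$ or $-f$ agrees almost everywhere with a positive, strictly decreasing function of $\rho(a,\cdot)$.
\end{proposition}

We first construct the Green function of $P_k-\alpha$. Let $v>0$ be the convolution on $(0,\infty)$ of the $k$ functions $e^{-(j-1/2)^2t}$, $1\le j\le k$. Let $v_i$ be the $i$-fold convolution power of $v$, and put $w=\sum_{i\ge1}\alpha^{i-1}v_i\ge v$. Summing a geometric series, we find for $\lambda\ge0$
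\begin{equation}\label{Lap}
\int_0^\infty e^{-t\lambda}v(t)\,dt=\frac1{P(\lambda)},\qquad\int_0^\infty e^{-t\lambda}w(t)\,dt=\frac1{P(\lambda)-\alpha},
\end{equation}
with $1/0=\infty$. Define
$$K(\rho)=\int_0^\infty w(t)g_t(\rho)\,dt,\qquad I(h)=\iint h(x)K(\rho(x,y))h(y)\,dV_x\,dV_y .$$

\begin{lemma}\label{dual}
The function $K$ is finite, positive and strictly decreasing on $(0,\infty)$. For $h\in L^{p'}$ and $f\in H$, the integral $I(h)$ converges absolutely, and
\begin{equation}\label{dualineq}
I(h)\le C^{-1}\|h\|_{p'}^2,\qquad\langle h,f\rangle^2\le I(h)\,\|f\|_H^2 .
\end{equation}
\end{lemma}

\begin{proof}
First let $h$ be bounded with compact support, and let $f\in C_c^\infty(\B)$. Put $\psi_\epsilon=(P_k-\alpha+\epsilon)^{-1}h$. Then
$$C\|\psi_\epsilon\|_p^2\le\langle h,\psi_\epsilon\rangle\le\|h\|_{p'}\|\psi_\epsilon\|_p,$$
so $\langle h,\psi_\epsilon\rangle\le C^{-1}\|h\|_{p'}^2$. The Cauchy-Schwarz inequality gives
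$$\langle h,f\rangle^2\le\langle h,\psi_\epsilon\rangle\big(\|f\|_H^2+\epsilon\|f\|_2^2\big).$$
By \eqref{Lap} and the spectral theorem, $\langle h,\psi_\epsilon\rangle$ increases to $\int_0^\infty w(t)\langle h,e^{-tL}h\rangle\,dt$ as $\epsilon\downarrow0$. This limit is $I(h)$: apply Tonelli's theorem to $|h|$ to see that $I(|h|)<\infty$, and then Fubini's theorem to $h$. This proves \eqref{dualineq} for such $h$ and $f$. The general case follows by truncating $h$ and approximating $f$.

Finally, $K$ is nonincreasing, and it is finite almost everywhere by \eqref{dualineq}. So it is finite on $(0,\infty)$. It is positive and strictly decreasing because every $g_t$ is.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sym}]
Normalize $\|f\|_p=1$ and put $h=|f|^{p-2}f$. Then $\|h\|_{p'}=\langle h,f\rangle=1$. By \eqref{dualineq}, $I(h)=C^{-1}$, and $h$ maximizes $I$ on the unit sphere of $L^{p'}$. Since $K>0$ and $I(|h|)\le I(h)$, the function $h$ has one sign, say $h\ge0$. The Euler-Lagrange equation of this maximum problem is $f=C\,K*h$ almost everywhere. We use it to define $f$ at every point, with values in $(0,\infty]$.

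Let $\Sigma$ be an open hyperbolic half space, and let $\sigma$ be the reflection in its boundary. For a function $F$ of the distance and distinct $x,y\in\Sigma$, write
$$F^\pm(x,y)=F(\rho(x,y))\pm F(\rho(x,\sigma y)).$$
Since $\rho(x,y)<\rho(x,\sigma y)$, both $K^-$ and $g_1^-$ are positive. With $E=h+h\circ\sigma$ and $D=h-h\circ\sigma$,
$$2I(h)=\iint_{\Sigma\times\Sigma}\big[K^+(x,y)E(x)E(y)+K^-(x,y)D(x)D(y)\big]\,dV_x\,dV_y .$$
Exchange the values $h(x)$ and $h(\sigma x)$ for all $x\in\Sigma$ with $D(x)<0$. This preserves $\|h\|_{p'}$ and $E$, and replaces $D$ by $|D|$ on $\Sigma$. It cannot increase $I$, so $D$ has one sign almost everywhere on $\Sigma$.

The function $g_1*h$ is positive, continuous and tends to $0$ at infinity, being a uniform limit of functions $g_1*\phi$ with $\phi\in C_c(\B)$. Let $a$ be a point where it is maximal. If $a\in\Sigma$, then
$$0\le g_1*h(a)-g_1*h(\sigma a)=\int_\Sigma g_1^-(a,y)D(y)\,dV_y ,$$
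so $D\ge0$ almost everywhere on $\Sigma$.

Now let $\rho(a,x)<\rho(a,x')$, and let $\Sigma$ consist of the points closer to $x$ than to $x'$. Then $a\in\Sigma$ and $\sigma x=x'$, so
\begin{equation}\label{mono}
f(x)=f(x')+C\int_\Sigma K^-(x,y)D(y)\,dV_y\ge f(x').
\end{equation}
It follows that $f$ is finite away from $a$, and constant on all but countably many spheres about $a$. Hence $h$ is radial about $a$ almost everywhere, and $f=C\,K*h$ is radial.

If equality held in \eqref{mono}, then $D=0$ almost everywhere, and $f$ would also be radial about $\sigma a\ne a$. It would then be invariant under the product of the point reflections at $a$ and $\sigma a$, which is a nontrivial translation. This is impossible for a positive function in $L^p$. So $f$ is strictly decreasing.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The same proof gives the subcritical result \cite[Theorem 1.3]{LT}, for $2<q<p$ and all $n>2k$. Let $f_m$ be a minimizing sequence with $\|f_m\|_q=1$. Interpolating between the two bounds of Lemma \ref{split} gives $\|f_m-e^{-tL}f_m\|_q\le\frac12$ for a small fixed $t$. From there on, replace the pair $(q,p)$ by $(q_0,q)$, where $2<q_0<q$.
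\end{remark}

\section{The proof of Theorem \ref{low}}

In this section $2k<n<4k$. Put $r=\tanh(\rho/2)$, and let
$$R(\rho)=c_0\big(2\sinh\tfrac\rho2\big)^{2k-n}$$
be the Riesz kernel transplanted to $\B$.

\begin{proposition}\label{compare}
$K(\rho)<R(\rho)$ for all $\rho>0$.
\end{proposition}

We compare both sides with the kernel $G=\int_0^\infty v(t)g_t\,dt$ of $P_k^{-1}$. Set
$$A=\frac{2^{2-n}}{(n-2k)\,\omega\,\Gamma(k)^2},\qquad B=\int_0^\infty\frac{\alpha\,d\mu(s)}{P(s^2)\,(P(s^2)-\alpha)} .$$
The next three lemmas prove the proposition, since together they give
$$K-G<B(1-r^2)^{n/2-1}\le A(1-r^2)^{n/2-1}\le R-G .$$

\begin{lemma}
$R-G\ge A(1-r^2)^{n/2-1}$.
\end{lemma}

\begin{proof}
By \eqref{conf}, the map $f\mapsto\Omega^{n/2-k}f$ takes the form domain of $P_k$ onto the Euclidean space $W_0^{k,2}$ of the ball. Hence $G(\rho(x,y))$ is \eqref{Bog} multiplied by $(\Omega(x)\Omega(y))^{k-n/2}$. By \eqref{dist} and $\sinh(\rho/2)=r/\sqrt{1-r^2}$,
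$$R-G=\kappa\Big(\frac{2r}{\sqrt{1-r^2}}\Big)^{2k-n}\int_{1/r}^\infty(z^2-1)^{k-1}z^{1-n}dz .$$
For $z\ge1/r$ we have $z^2-1\ge(1-r^2)z^2$. So the integral is at least $(1-r^2)^{k-1}r^{n-2k}/(n-2k)$. The lemma follows, because $A=2^{2k-n}\kappa/(n-2k)$.
\end{proof}

\begin{lemma}
$B\le A$.
\end{lemma}

\begin{proof}
For $\beta>0$ let
$$\gamma_\beta(s)=\Big|\frac{\Gamma(\beta+is)}{\Gamma(\beta)}\Big|^2=\prod_{j\ge0}\Big(1+\frac{s^2}{(\beta+j)^2}\Big)^{-1},$$
which increases with $\beta$. The hypothesis $n\le4k-1$ says that $b=\frac{n-1}2\le2k-1$. Hence
$$\frac{\gamma_b(s)}{\gamma_k(s)}\le\prod_{j=k}^{2k-2}\Big(1+\frac{s^2}{j^2}\Big)\le\prod_{j=2}^k\Big(1+\frac{s^2}{(j-\frac12)^2}\Big)=\frac{P(s^2)}{\alpha(1+4s^2)},$$
where the products are empty if $k=1$. Also,
$$P(s^2)-\alpha\ge s^2\prod_{j=2}^k\Big(s^2+\big(j-\tfrac12\big)^2\Big)\ge\prod_{j=0}^{k-1}(s^2+j^2)=\Big|\frac{\Gamma(k+is)}{\Gamma(is)}\Big|^2 .$$
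Inserting both estimates in the definition of $B$, we get
$$\frac BA\le(n-2k)\frac{\Gamma(b)^2}{\Gamma(n/2)^2}\int_0^\infty\frac{ds}{1+4s^2}=\frac\pi4\,(n-2k)\frac{\Gamma(b)^2}{\Gamma(n/2)^2}.$$
If $k=1$, then $n=3$ and the right-hand side equals $1$. If $k\ge2$, we use $\Gamma(b)^2\le\Gamma(\frac n2-1)\Gamma(\frac n2)$ to obtain
\[
\frac BA\le\frac\pi2\cdot\frac{n-2k}{n-2}\le\frac\pi2\cdot\frac{2k-1}{4k-3}\le\frac{3\pi}{10}<1 .\qedhere
\]
\end{proof}

\begin{lemma}
$K-G<B(1-r^2)^{n/2-1}$ for $\rho>0$.
\end{lemma}

\begin{proof}
Let $|x|=r$. We have $w\ge v$ and $|\varphi_s|\le\varphi_0$. So \eqref{inv} and \eqref{Lap} give
$$K-G\le\varphi_0(x)\int_0^\infty\!\!\int_0^\infty(w-v)(t)\,e^{-ts^2}\,dt\,d\mu(s)=B\varphi_0(x).$$
Here $0<B<\infty$, by the previous lemma. The Newton kernel $|x-\xi|^{2-n}$ and the Poisson kernel $(1-r^2)|x-\xi|^{-n}$ both have mean value $1$ over $\xi\in\mathbb S^{n-1}$. They are not proportional when $x\ne0$. By the Cauchy-Schwarz inequality,
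\[
\frac{\varphi_0(x)}{(1-r^2)^{n/2-1}}=\frac1\omega\int_{\mathbb S^{n-1}}\Big(\frac1{|x-\xi|^{n-2}}\cdot\frac{1-r^2}{|x-\xi|^n}\Big)^{1/2}d\xi<1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Let $f\in H$ with $\|f\|_p=1$, and put $h=|f|^{p-2}f$. Let $\phi=\Omega^{n/2+k}|h|$ on the unit ball and $\phi=0$ outside it. Then $\int_{\R^n}\phi^{p'}dx=1$. By Proposition \ref{compare}, \eqref{dist} and the dual form of the Sobolev inequality on $\R^n$ \cite{Lieb},
$$I(h)<\langle R*|h|,|h|\rangle=c_0\iint\frac{\phi(x)\phi(y)}{|x-y|^{n-2k}}\,dx\,dy\le\frac1S .$$
Now \eqref{dualineq} gives $1=\langle h,f\rangle^2<S^{-1}\|f\|_H^2$. In particular $C\ge S$, and $C\le S$ by Proposition \ref{strict}.
\end{proof}

\begin{remark}\label{checks}
Theorem \ref{low} contradicts \cite[Theorem 1.7(2) and Remark 1.8]{LY22} (numbered as in the arXiv version), and the statements based on them in \cite{LT,CC}. We therefore record some checks on the constants. They are not part of the proof.

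The formulas above give $K-R\to B-A$ as $\rho\to0$. In odd dimensions this can be tested without \eqref{inv} or \eqref{Bog}. There $(L+\nu^2)^{-1}$ has the elementary kernel
$$\Big(-\frac1{2\pi\sinh\rho}\,\partial_\rho\Big)^{(n-1)/2}\frac{e^{-\nu\rho}}{2\nu},$$
understood as a limit when $\nu=0$. For $(n,k)=(3,1)$ this gives $K=R/\cosh(\rho/2)$, in agreement with $A=B=1/(8\pi)$. For $(n,k)=(7,2)$ we have $P_2-\alpha=L(L+\frac52)$, and both computations give the limit $-3\sqrt{10}/(1600\pi^3)$.

For $(n,k)=(6,2)$, the claim in \cite{LY22} is that $\langle P_2f,f\rangle-\lambda\|f\|_2^2\ge S\|f\|_p^2$ fails for $\lambda>\frac14$, which would include $\alpha=\frac9{16}$. In this case $G=(1-r^2)^3/(64\,\omega r^2)$, $A=1/(32\,\omega)$ and $\|G\|_2^2=1/(128\,\omega)$. The threshold expected from bubbles glued to $G$ is thus $A/\|G\|_2^2=4$, not $\frac14$. This points to a wrong power of $2$ in the formula of \cite{LY22}.
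\end{remark}

\end{document}
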